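\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Corr}{Corr}

\title{A Short Proof of Anti-Concentration\\
for the Difference of Gaussian Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the dimension-free anti-concentration
inequalities of Belloni, Fang and Shen for the difference of two Gaussian
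maxima. We cut Gaussian space into cells according to which component attains
one of the maxima, and translate each cell in the direction of that component.
The translated cells do not overlap, so a change of variables gives the bound.
The argument covers equal and unequal variances, arbitrary means and singular
covariance matrices at once. For unequal variances it removes two of the three
original covariance assumptions. For equal variances it lowers the constant
from $7$ to $2$. An example shows that this constant and the dependence on the
largest cross-correlation are optimal.
\end{abstract}

\noindent{\small\textbf{MSC.} Primary 60E15, 60G15.\\
\textbf{Keywords.} Anti-concentration, L\'evy concentration function,
Gaussian maxima, piecewise translation.}

\section{Introduction}\label{sec:intro}

Gaussian approximation in high dimensions relies on knowing that the limiting
statistic puts little mass on any short interval \cite{CCK13,CCK15}. For a real
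random variable $Y$, this is measured by the L\'evy concentration function
\[
 \cL(Y,\varepsilon)=\sup_{t\in\RR}\PP(|Y-t|\le\varepsilon),
 \qquad \varepsilon>0.
\]
When the object of interest is the location of a maximum, the relevant statistic
is a difference of two maxima.

Let $X=(X_1,\dots,X_p)^\top$ be a Gaussian vector with means $\mu_k$, covariance
matrix $\Sigma=(\sigma_{k\ell})$ and variances $\sigma_k^2=\sigma_{kk}$. The
matrix $\Sigma$ may be singular. Split $\{1,\dots,p\}$ into two nonempty sets
$\cA$ and $\cB$, and put
\[
 M_\cA=\max_{i\in\cA}X_i,\qquad M_\cB=\max_{j\in\cB}X_j .
\]
The main result of Belloni, Fang and Shen \cite{BFS} has two forms. The
heterogeneous form \cite[Theorem~2.4]{BFS} assumes positive variances and the
following three conditions:
\begin{enumerate}
 \item[(i)] $C_{\cA,\cB}:=\min_{i\in\cA,\,j\in\cB}
       (\sigma_j-\sigma_{ij}/\sigma_j)>0$;
 \item[(ii)] $\sigma_{jk}\le\sigma_j^2$ for all $j,k\in\cB$;
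 \item[(iii)] $|\Corr(X_i,X_j)|<1$ for all $i\in\cA$ and $j\in\cB$.
\end{enumerate}
Its conclusion is
\begin{equation}\label{eq:BFS-het}
 \cL(M_\cB-M_\cA,\varepsilon)\le
 \frac{2\varepsilon}{C_{\cA,\cB}}\,
 \EE\max_{j\in\cB}\frac{|X_j-\mu_j|}{\sigma_j},
\end{equation}
and the roles of $\cA$ and $\cB$ may be exchanged throughout. The homogeneous
form \cite[Theorem~2.1]{BFS} assumes only that all variances equal
$\sigma^2>0$. With $\bar\rho=\max_{i\in\cA,\,j\in\cB}\Corr(X_i,X_j)$, it reads
\begin{equation}\label{eq:BFS-hom}
 \cL(M_\cB-M_\cA,\varepsilon)\le
 \frac{7\varepsilon}{(1-\bar\rho)\sigma}\,
 \min_{\cS\in\{\cA,\cB\}}\EE\max_{k\in\cS}\frac{|X_k-\mu_k|}{\sigma}.
\end{equation}

The proof in \cite{BFS} computes the joint density of $(M_\cA,M_\cB)$
(Lemma~2.5 there), compares it with the derivative of a conditional probability
(Lemma~2.6), and integrates by parts. Since $\Sigma$ may be singular, both
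lemmas need a long analysis of ties and exceptional sets. For
\eqref{eq:BFS-hom}, cross-correlations equal to $-1$ call for a second density
computation, because the joint law can then charge a line (Lemmas~B.1--B.3).

\subsection{Major contributions}

Our main contribution is a proof of both inequalities that takes less than a
page. It uses the Cauchy--Schwarz inequality, the translation invariance of
Lebesgue measure, and $e^{-a}\ge1-a$. It involves no density of a maximum, no
conditioning, no smoothing and no integration by parts, and degenerate
covariances need no separate treatment.

The idea is to write $X$ as an affine function of a standard Gaussian point, and
to move that point a distance $s$ in the direction of the component attaining
$M_\cB$. This raises $M_\cB-M_\cA$ by at least $sC_{\cA,\cB}$. The move is
one-to-one, since the component that was used can be read off from the new
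point. Gaussian mass is therefore lost only through the change in the Gaussian
density, and to first order this loss is at most $s$ times an expected maximum.

The proof also gives more than \eqref{eq:BFS-het} and \eqref{eq:BFS-hom}.
Conditions (ii) and (iii) are unnecessary, absolute values can be replaced by
positive parts, and the constant $7$ becomes $2$. A separate example, which the
proof does not use, shows that the resulting factor $2/(1-\bar\rho)$ is sharp.

\subsection{Literature review}

For a single Gaussian maximum, Chernozhukov, Chetverikov and Kato \cite{CCK15}
obtained a dimension-free bound from a formula for the density. Nazarov's
estimate of Gaussian perimeter \cite{Nazarov,KOS} gives a bound of order
$\sqrt{\log p}$; see \cite{CCK17} for a full proof and \cite{Vijaykumar} for a
recent version that allows small variances. Gaussian integration by parts is
used for anti-concentration in \cite[Lemma~1]{CCKK26}, and for the related
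problem of near-maximizers in \cite{Ota}. For a difference of maxima, Imaizumi
and Otsu \cite{IO} condition on one of the two subvectors, which requires
positive conditional variances. The closest work is \cite{BFS}, and we know of
no other earlier proof of \eqref{eq:BFS-het} or \eqref{eq:BFS-hom}.

Our ingredients have precedents. The quantity $C_{\cA,\cB}$ is from \cite{BFS},
as is the step of summing over the maximizer in $\cB$ to reach an expected
maximum. Pushing pieces of a set outward into disjoint regions is the idea of
Nazarov's argument, where the pieces are the facets of a convex polyhedron and
disjointness comes from convexity. Our cells and their translates serve the same
purpose for the sets $\{M_\cB-M_\cA<t\}$, which need not be convex. Finally,
shifting the randomness in favor of the optimizer, and proving injectivity by
recovering the optimizer afterwards, is the device in Ta-Shma's proof of the
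isolation lemma \cite{TaShma}. Our argument can be read as a Gaussian analogue
of that proof. No result of these papers is used below.

\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:main} states the inequalities and contains the complete proof
of the general one, Theorem~\ref{thm:het}. Section~\ref{sec:proofs} specializes
it to equal variances and verifies the example. Section~\ref{sec:conclusion}
concludes.

\medskip
\noindent\textbf{Notations.}
We write $[p]=\{1,\dots,p\}$ and $a_+=\max\{a,0\}$. The symbols $X$, $\cA$,
$\cB$, $M_\cA$, $M_\cB$ and $\bar\rho$ keep the meanings given above. For a
nonempty set $\cS$ of indices with positive variances, put
\[
 w_\cS=\EE\max_{k\in\cS}\frac{(X_k-\mu_k)_+}{\sigma_k},
 \qquad\text{so that}\qquad
 0<w_\cS\le\EE\max_{k\in\cS}\frac{|X_k-\mu_k|}{\sigma_k}.
\]

\section{Anti-concentration inequalities}\label{sec:main}

We state the equal-variance bound first, and then the general bound from which
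it follows.

\subsection{Anti-concentration under homogeneous variances}

The first theorem implies \eqref{eq:BFS-hom}. It is a special case of
Theorem~\ref{thm:het}, as we check in Section~\ref{sec:proof-hom}.

\begin{theorem}\label{thm:hom}
Suppose that $\sigma_k=\sigma>0$ for all $k\in[p]$. Then, for every
$\varepsilon>0$,
\begin{equation}\label{eq:hom}
 \cL(M_\cB-M_\cA,\varepsilon)\le
 \frac{2\varepsilon}{(1-\bar\rho)\sigma}\,\min\{w_\cA,w_\cB\},
\end{equation}
where the right-hand side is $+\infty$ if $\bar\rho=1$.
\end{theorem}

The next proposition, proved in Section~\ref{sec:proof-lower}, shows that
\eqref{eq:hom} is asymptotically attained.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $m\ge2$ be an even integer. There is a sequence, indexed by $n$, of centered
Gaussian vectors with unit variances and of partitions $\{\cA,\cB\}$ for which
\[
 \bar\rho=\cos^2(\pi/m),\qquad
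 w_\cB=\EE\max_{j\in\cB}|X_j|=\frac{m\sin(\pi/m)}{\sqrt{2\pi}}
 \qquad\text{for all }n,
\]
and
\begin{equation}\label{eq:lower}
 \liminf_{\varepsilon\downarrow0}\ \liminf_{n\to\infty}\
 \frac{\cL(M_\cB-M_\cA,\varepsilon)}{\varepsilon}
 \ge\frac{2w_\cB}{1-\bar\rho}.
\end{equation}
\end{proposition}

\begin{remark}
It follows that $2$ is the best constant in both \eqref{eq:BFS-hom} and
\eqref{eq:hom}. In \cite[Remark~5]{BFS} it is asked whether $1-\bar\rho$ can be
replaced by $\sqrt{1-\bar\rho}$, as it can when $p=2$. Letting $m\to\infty$
shows that this is impossible in \eqref{eq:BFS-hom} with a constant independent
of $p$.
\end{remark}

\subsection{Anti-concentration under heterogeneous variances}

The general theorem gives \eqref{eq:BFS-het} under condition (i) alone.

\begin{theorem}\label{thm:het}
Suppose that $\sigma_j>0$ for all $j\in\cB$, and that
\[
 C_{\cA,\cB}=\min_{i\in\cA,\,j\in\cB}
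 \Big(\sigma_j-\frac{\sigma_{ij}}{\sigma_j}\Big)>0 .
\]
Then, for every $\varepsilon>0$,
\begin{equation}\label{eq:het}
 \cL(M_\cB-M_\cA,\varepsilon)\le\frac{2\varepsilon}{C_{\cA,\cB}}\,w_\cB .
\end{equation}
The same statement holds with $\cA$ and $\cB$ exchanged in the hypotheses and
in the right-hand side.
\end{theorem}

\begin{proof}
Write $C=C_{\cA,\cB}$ and $D=M_\cB-M_\cA$. Since
$\cL(-D,\varepsilon)=\cL(D,\varepsilon)$, only \eqref{eq:het} needs proof.

Let $v_1,\dots,v_p$ be the rows of $\Sigma^{1/2}$, so that
$\langle v_k,v_\ell\rangle=\sigma_{k\ell}$. We take the probability space to be
$\RR^p$ with the standard Gaussian density $\phi$, and
$X_k(x)=\mu_k+\langle v_k,x\rangle$. For $j\in\cB$, let $u_j=v_j/\sigma_j$, a
unit vector. Let $P_j$ be the set of points $x$ at which $j$ is the smallest
index maximizing $X_k(x)$ over $k\in\cB$. These cells form a Borel partition of
$\RR^p$. Fix $s>0$, and note that
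\begin{equation}\label{eq:shift}
 X_k(x+su_j)=X_k(x)+s\,\sigma_{kj}/\sigma_j,
 \qquad k\in[p],\ j\in\cB .
\end{equation}

\smallskip
\noindent\emph{Step 1: translating $P_j$ by $su_j$ raises $D$.}
Let $x\in P_j$ and $y=x+su_j$. By \eqref{eq:shift} and the definition of $C$,
\[
 M_\cB(y)\ge X_j(y)=M_\cB(x)+s\sigma_j,
 \qquad
 M_\cA(y)\le M_\cA(x)+s(\sigma_j-C).
\]
Hence $D(y)\ge D(x)+Cs$.

\smallskip
\noindent\emph{Step 2: the translated cells $P_j+su_j$ are disjoint.}
For the same $x$ and $y$, \eqref{eq:shift} and
$\sigma_{kj}\le\sigma_k\sigma_j$ give
\[
 X_k(y)-s\sigma_k\le X_k(x)\quad\text{for all }k\in\cB,
 \qquad\text{with equality for }k=j .
\]
So $j$ is also the smallest index maximizing $X_k(y)-s\sigma_k$ over
$k\in\cB$. In particular, $y$ determines $j$.

\smallskip
\noindent\emph{Step 3: the translation loses little mass.}
Put $G(x)=\max_{j\in\cB}\langle u_j,x\rangle_+$, so that $G\ge0$ and
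$\EE G=w_\cB$. Since $e^{-a}\ge1-a$,
\[
 \phi(x+su_j)=\phi(x)\,e^{-s\langle u_j,x\rangle-s^2/2}
 \ge\phi(x)\big(1-sG(x)-s^2/2\big).
\]
Let $t\in\RR$. By Steps 1 and 2, the sets $(P_j\cap\{D\ge t\})+su_j$,
$j\in\cB$, are disjoint subsets of $\{D\ge t+Cs\}$. Therefore
\[
 \PP(D\ge t+Cs)
 \ \ge\ \sum_{j\in\cB}\int_{P_j\cap\{D\ge t\}}\phi(x+su_j)\,dx
 \ \ge\ \PP(D\ge t)-sw_\cB-\frac{s^2}{2}.
\]
That is, $\PP(t\le D<t+Cs)\le s(w_\cB+s/2)$ for every $t$. A closed interval of
length $2\varepsilon$ is covered by at most $2\varepsilon/(Cs)+1$ intervals of
the form $[t,t+Cs)$, so
\[
 \cL(D,\varepsilon)\le
 \Big(\frac{2\varepsilon}{C}+s\Big)\Big(w_\cB+\frac s2\Big).
\]
Letting $s\downarrow0$ gives \eqref{eq:het}.
\end{proof}

\begin{remark}
The assumption on $C_{\cA,\cB}$ concerns only pairs from different groups, and
Step~2 holds for every covariance matrix. For example,
$C_{\cA,\cB}\ge\min_{j\in\cB}\sigma_j-\max_{i\in\cA}\sigma_i$. Thus the theorem
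applies, whatever the correlations, as soon as every variance in $\cB$ exceeds
every variance in $\cA$.
\end{remark}

The components in $\cA$ are allowed to be constant. The bound for one maximum
in \cite[Corollary~2.7]{BFS} is therefore a special case as well.

\begin{corollary}\label{cor:single}
If $\underline\sigma=\min_{k\in[p]}\sigma_k>0$, then
$\cL(\max_{k\in[p]}X_k,\varepsilon)\le2\varepsilon\,w_{[p]}/\underline\sigma$
for every $\varepsilon>0$.
\end{corollary}

\begin{proof}
Append $X_{p+1}=0$ and apply Theorem~\ref{thm:het} with $\cA=\{p+1\}$ and
$\cB=[p]$. Here $C_{\cA,\cB}=\underline\sigma$.
\end{proof}

\section{Proofs of the remaining results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:hom}}\label{sec:proof-hom}

We may assume that $\bar\rho<1$. Equal variances give
$C_{\cA,\cB}=C_{\cB,\cA}=(1-\bar\rho)\sigma>0$. Apply Theorem~\ref{thm:het} in
both orders and keep the smaller bound. \qed

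\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:proof-lower}

Put $\theta=\pi/m$ and $e(\alpha)=(\cos\alpha,\sin\alpha)$. Let
$W_1,W_2,\xi_1,\xi_2,\dots$ be independent standard Gaussian variables, and let
$W=(W_1,W_2)$. The two groups of components are
\begin{align*}
 \cB:&\quad \langle e((2j+1)\theta),W\rangle, && j\in[m],\\
 \cA:&\quad \langle e(2i\theta),W\rangle\cos\theta+\xi_\ell\sin\theta,
      && i\in[m],\ \ell\in[n].
\end{align*}
Thus $\cB$ corresponds to the vertices of a regular $m$-gon, and $\cA$ to the
midpoints of its edges, with noise added to make the variances equal to one.
Each cross-correlation is $\cos\theta$ times the cosine of an odd multiple of
$\theta$, and the largest is $\bar\rho=\cos^2\theta$.

Since $m$ is even, the polygon is centrally symmetric, and so
$M_\cB=\max_{j\in\cB}|X_j|$. The angle between $W$ and the nearest vertex is
uniform on $[0,\theta]$ and independent of $\|W\|_2$, whose mean is
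$\sqrt{\pi/2}$. Hence
\[
 w_\cB=\EE M_\cB=\sqrt{\frac\pi2}\,\frac{\sin\theta}{\theta}
 =\frac{m\sin\theta}{\sqrt{2\pi}} .
\]

Next, write $M_\cB-M_\cA=V-(\max_{\ell\le n}\xi_\ell)\sin\theta$, where
\[
 V=M_\cB-\max_{i\in[m]}\langle e(2i\theta),W\rangle\cos\theta .
\]
As a function of $W$, the variable $V$ is invariant under rotation by $2\theta$.
The $m$ rotations of the sector $\{W_1\ge|W_2|\cot\theta\}$ tile the plane, and
on this sector
\[
 V=(W_1\cos\theta+|W_2|\sin\theta)-W_1\cos\theta=|W_2|\sin\theta .
\]
Consequently, as $r\downarrow0$,
\begin{equation}\label{eq:V}
\begin{aligned}
 \PP(0<V<r)
 &=2m\int_0^{r/\sin\theta}\PP(W_1\ge b\cot\theta)\,
   \frac{e^{-b^2/2}}{\sqrt{2\pi}}\,db\\
 &\sim\frac{mr}{\sqrt{2\pi}\,\sin\theta}
 =\frac{w_\cB\,r}{1-\bar\rho}.
\end{aligned}
\end{equation}

Finally, we use the classical fact that
$\max_{\ell\le n}\xi_\ell-\sqrt{2\log n}\to0$ in probability. It shows that
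$M_\cB-M_\cA+\sqrt{2\log n}\,\sin\theta$ converges to $V$ in probability.
Deterministic shifts do not change $\cL$, so
\[
 \liminf_{n\to\infty}\cL(M_\cB-M_\cA,\varepsilon)\ge\PP(0<V<2\varepsilon).
\]
Together with \eqref{eq:V}, this proves \eqref{eq:lower}. \qed

\section{Conclusion}\label{sec:conclusion}

Both anti-concentration theorems of \cite{BFS} follow from one observation: the
cells of a Gaussian maximum remain disjoint when each is translated the same
distance in the direction of its own component. The resulting bound needs only
$C_{\cA,\cB}>0$, and its constant is optimal even for equal variances. The
argument as given makes no claim when $C_{\cA,\cB}$ and $C_{\cB,\cA}$ are both
nonpositive, a case that also lies outside those two theorems.

\end{document}
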